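\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\L}{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Remainders of beta-expansions]{Remainders of beta-expansions and gaps between sums of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<\be<\frac{1+\sqrt5}2$ be rational or, more generally, algebraic and not a root of a polynomial with coefficients $0,\pm1$. We prove that for every internal point $x$, the remainders of the $\be$-expansions of $x$ cannot concentrate, at any late time, on a set of dimension less than one. Hence every sufficiently distant unit interval contains $\delta^{-1+o(1)}$ sums of distinct powers of $\be$ which are $\delta$-separated. The golden ratio is sharp here.

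Komornik conjectured that the gaps between these sums tend to zero. We do not settle this, but we prove a zero-one law: the number of gaps of size at least $\e$ below $Y$ is either bounded or $Y^{1-o(1)}$. The second alternative forces $\be$ to have a Pisot-type property.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\be\in(1,2)$ and put $\la=1/\be$, $\om=1/(\be-1)$, $I=[0,\om]$. For $w\in\{0,1\}^n$ write
\[
S(w)=\sum_{j=1}^n w_j\la^j,\qquad T_wx=\be^n\bigl(x-S(w)\bigr).
\]
The word $w$ begins a $\be$-expansion of $x$ exactly when $T_wx\in I$, and we then call $T_wx$ a \emph{remainder} of $x$. Let $\N_n(x)$ be the number of such words. Feng and Sidorov \cite{FS} proved that $\N_n(x)$ grows exponentially at every internal point when $\be$ is less than $\varphi=\frac{1+\sqrt5}2$. Kempton \cite{Ke} related the size of $\N_n$ to the absolute continuity of the Bernoulli convolution $\mu$, that is, of the law of $\sum_{j\ge1} w_j\la^j$ with fair independent digits. For rational $\be$ absolute continuity is now known \cite{CFMZ1}.

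This paper is about the \emph{position} of the remainders, for every $x$ and at every late time. The question amounts to resolving the sums $S(w)$ below their natural scale $\be^{-n}$, and it contains an old problem of Erd\H os, Jo\'o and Komornik \cite{EJK}. Arrange the set
\[
X=\Bigl\{\sum_{i=0}^n\e_i\be^i:\ n\ge0,\ \e_i\in\{0,1\}\Bigr\}
\]
as $0=y_0<y_1<\cdots$. All the gaps $y_{k+1}-y_k$ are at most $1$; put $L(\be)=\limsup_k(y_{k+1}-y_k)$. It is known that $L(\be)>0$ if $\be\ge\varphi$ or if $\be$ is a Pisot number. Komornik \cite{Ko} conjectured that $L(\be)=0$ in all other cases. After work of Erd\H os and Komornik \cite{EK} and of Akiyama and Komornik \cite{AK}, Feng \cite{Fe} proved this when $\be<\sqrt2$ and $\be^2$ is not Pisot. That proof separates even and odd powers, which needs $\be^2\le2$. For the range $\sqrt2<\be<\varphi$, see the discussion in \cite{BS}.

Throughout the paper we assume
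\begin{itemize}
\item[(H)] $\be$ is algebraic and is not a root of a non-zero polynomial with coefficients in $\{0,\pm1\}$.
\end{itemize}
Every algebraic $\be\in(1,2)$ which is not a unit satisfies (H); in particular, every rational one does. Our main result is

\begin{thm}\label{thm-1}
Let $\be<\varphi$ and $0<\sigma<1$. There is an integer $K$ such that the following holds for all sufficiently large $l$. If $E$ is a union of at most $\be^{(1-\sigma)l}$ intervals of length $\be^{-l}$, then
\[
\#\{w\in\{0,1\}^n:\ T_wx\in E\cap I\}\le\be^{-\sigma l/4}\,\N_n(x)
\]
for every $x\in(0,\om)$ and every $n\ge Kl+n_0(x)$. Here $n_0(x)$ is bounded on compact subsets of $(0,\om)$.
\end{thm}

Let $\Lambda(\delta)$ be the lower limit, as $y\to\infty$, of the maximal number of $\delta$-separated points in $X\cap[y-1,y]$. The equality $L(\be)=0$ is equivalent to $\delta\Lambda(\delta)\to1$. We obtain it on the level of exponents, in the whole conjectured range.

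\begin{cor}\label{cor-1}
If $\be<\varphi$, then $\Lambda(\delta)=\delta^{-1+o(1)}$ as $\delta\to0$.
\end{cor}

For $\be>\varphi$ one has $\Lambda(\delta)\le1$; see Section~\ref{s-rem}. Next, put
\[
G_\e(Y)=\#\{k:\ y_k\le Y,\ y_{k+1}-y_k\ge\e\}.
\]

\begin{thm}\label{thm-2}
Let $\be<\varphi$ and $\e>0$. Then either $G_\e$ is bounded, or $G_\e(Y)=Y^{1-o(1)}$ as $Y\to\infty$.
\end{thm}

Thus any power saving in the number of large gaps, even along a sparse sequence of $Y$, eliminates all but finitely many of them. Write $\|t\|$ for the distance from $t$ to $\Z$.

\begin{thm}\label{thm-3}
Let $\be<\varphi$. If $L(\be)>0$, then
\begin{equation}\label{e-pisot}
\lim_{n\to\infty}\ \frac1n\min_{1\le\xi\le\be}\ \sum_{j=0}^{n-1}\|\xi\be^j\|^2=0.
\end{equation}
\end{thm}

These results fall short of Komornik's conjecture for rational bases. Property (\ref{e-pisot}) holds for Pisot numbers and is not expected for any $\be$ satisfying (H), but we cannot rule it out.

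Section~2 contains the proofs of Theorem~\ref{thm-1} and Corollary~\ref{cor-1}. Theorems~\ref{thm-2} and \ref{thm-3} are proved in Sections~3 and 4. In Section~\ref{s-rem} we discuss sharpness and what remains open.

\section{Proof of Theorem \ref{thm-1} and Corollary \ref{cor-1}}

We compare an upper bound for the number of words ending in $E$ with a lower bound for $\N_n(x)$. The upper bound is the main step, and its idea comes from the Elias--Bassalygo bound for codes \cite{Ba}. A set of about $(2/\be)^n$ binary words contains many pairs which differ in only about $30\%$ of the places. When $\be\le\varphi$, the places where such a pair agrees carry more entropy than $\log\be$. Varying the common digits then spreads the pair evenly over $I$. So the number of close pairs above one point $x$ is controlled by the number of close pairs overall, and the latter can be estimated by Fourier analysis.

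Logarithms are natural, $\chi=\log\be$, and $\L$ is Lebesgue measure. The letters $c,C$ denote positive constants which may depend on $\be$ and on the parameters fixed so far.

We record two consequences of (H). First, by Liouville's inequality, the numbers $S(w)$, $w\in\{0,1\}^n$, are distinct and $c^n$-separated. Second,
\begin{equation}\label{e-place}
\text{$\mathbb Q(\be)$ has a place $v$, other than the given real one, with $|\be|_v>1$.}
\end{equation}
Otherwise $\be$ would be an algebraic integer of some degree $d$ whose other conjugates lie in the closed unit disc. Taking norms, the $2^n$ numbers $\be^nS(w)$ would be $cn^{1-d}$-separated, which is impossible in an interval of length $\om\be^n$.

\subsection{Counting on the scale $\be^{-n}$}
We need a version of Shmerkin's Frostman estimate in which the digit sets vary arbitrarily. Worst-case estimates of a related kind are studied in \cite{SU}.

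\begin{pro}\label{p-flat}
Fix $g\ge1$ and cut $\{1,\dots,n\}$ into consecutive blocks of length $g$, the last one possibly shorter. Let $D\subset\{0,1\}^n$ be a product of non-empty sets, one for each block, all but $r$ of which have at least $\be^g$ elements. Then for every interval $J$ of length $\la^n$,
\[
\#\{w\in D:\ S(w)\in J\}\le 2^{gr}e^{o(n)}\la^n\,\#D,
\]
where $o(n)$ is uniform in $D$ and $J$.
\end{pro}

\begin{proof}
Enlarging the exceptional factors to full cubes, and conditioning on an incomplete last block, we may assume that $r=0$ and $n=gk$. Let $\mathcal D$ be the family of subsets of $\{0,1\}^g$ with at least $\be^g$ elements. For $\mathbf D=(D_i)\in\mathcal D^\Z$, let $F_k(\mathbf D)$ be $\be^{gk}$ times the largest proportion of words in $D_1\times\dots\times D_k$ whose values lie in one closed interval of length $\la^{gk}$. Then:
\begin{itemize}
\item[(a)] $F_{k+k'}(\mathbf D)\le CF_k(\mathbf D)F_{k'}\bigl((D_{i+k})_i\bigr)$;
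\item[(b)] if $D_i\ne D_i'$ for at most $r$ indices $1\le i\le k$, then $F_k(\mathbf D)\le2^{gr}F_k(\mathbf D')$.
\end{itemize}
For (a), condition on the first $k$ blocks. For (b), fix the most popular contents of the $r$ blocks, replace them with contents allowed by $\mathbf D'$, and translate the interval accordingly.

By (a) and Schreiber's theorem \cite{Sc}, $\lim_k\frac1k\max\log F_k$ is the supremum of $\lim_k\frac1k\int\log F_k\,d\mathbb P$ over the ergodic shift-invariant measures $\mathbb P$. Fix such a $\mathbb P$. By the Jewett--Krieger theorem \cite[Chapter 15]{Gl}, which is not needed in the periodic case, we may identify our system with a uniquely ergodic homeomorphism $U$ of a zero-dimensional compact metric space $Z$. The coordinate $D_1$ agrees with a locally constant function $D':Z\to\mathcal D$ off a set of arbitrarily small measure. By (b), it suffices to prove that $\log F_k\le o(k)$ along each sequence $(D'(U^{i-1}z))_i$.

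We use the following case of \cite[Theorem 1.11]{Sh19}. Let $\Delta(z)$ be a locally constant family of finitely supported probability measures on $\R$, none of them a point mass. Let $\mu_z$ be the law of $\sum_{i\ge0}\varrho^iY_i$, where $0<\varrho<1$ and the $Y_i$ are independent with laws $\Delta(U^iz)$. Suppose that the partial sums of length $k$ are distinct and $c^k$-separated. Then for all $q>1$ and all $z$, the $L^q$ dimension of $\mu_z$ equals
\[
\min\Bigl\{1,\ \frac{\int\log\|\Delta(z)\|_q^q\,d\mathbb P(z)}{(q-1)\log\varrho}\Bigr\}.
\]
Take $\varrho=\la^g$, and let $\Delta(z)$ be uniform on $S(D'(z))$. The minimum is $1$, so $\mu_z(J)\le|J|^{1-1/q-o(1)}$ as $|J|\to0$. The tail of the series after $k$ terms is at most $\om\la^{gk}$. Letting $q\to\infty$ gives $\log F_k\le o(k)$.
\end{proof}

Put $\widehat\nu(\xi)=\int e^{2\pi i\xi x}d\nu(x)$ and $\Psi_n(\xi)=\sum_{j=1}^n\|\xi\la^j\|^2$. The next lemma uses the device of omitting a sparse set of digits, as in \cite{Sh14}.

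\begin{lem}\label{l-four}
Fix $g$. Let $D\subset\{0,1\}^n$, $g\mid n$, be a product of subsets of $\{0,1\}^g$. Assume that each of them has more than $\be^g$ elements and contains some word together with its $g$ Hamming neighbours. Let $\nu$ be the law of $S(w)$ for $w$ uniform in $D$. There is $c_0=c_0(\be,g)>0$ such that
\[
\int_W|\widehat\nu(\xi)|^2e^{c_0\Psi_n(\xi)}\,d\xi\le e^{o(n)},
\]
uniformly in $D$ and in the interval $W$ of length $\be^n$.
\end{lem}

\begin{proof}
Each block contributes to $|\widehat\nu(\xi)|^2$ a factor at most $\exp(-4^{-g}\sum\|\xi\la^j\|^2)$, the sum being over the positions $j$ of the block. Choose $k$ with $(\lfloor\be^g\rfloor+1)^{k-1}\ge\be^{gk}$. Let $\nu_r$ be obtained by freezing the blocks whose index is $r$ modulo $k$. For each $\xi$, one of these $k$ classes carries at least $\Psi_n(\xi)/k$. Hence, with $c_0=4^{-g}/k$,
\[
|\widehat\nu|^2e^{c_0\Psi_n}\le\sum_{r=1}^k|\widehat\nu_r|^2 .
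\]
Apply Plancherel's theorem to the convolution of $\nu_r$ with a modulated bump function of width $\la^n$. This gives $\int_W|\widehat\nu_r|^2\le C\be^n\sup_{|J|=\la^n}\nu_r(J)$. The right side is $e^{o(n)}$ by Proposition~\ref{p-flat} with block length $gk$.
\end{proof}

\subsection{Close pairs below the scale $\be^{-n}$}
We now count the errors made by rounding a geometric progression. This goes back to Erd\H os and Kahane; see \cite{BuS,CFMZ1,CFMZ2} for algebraic ratios. The summation over many separated ranges is reminiscent of the recent proofs of the exact overlaps conjecture \cite{KK,OA}.

\begin{lem}\label{l-tops}
Let $A,\e>0$. If $K$ is large enough, then for all large $l$ there are at most $\be^{\e l}$ integers $N$ with $|N|\le\be^l+1$ such that
\[
\sum_{j=0}^{Kl-1}\|x\be^j\|^2\le Al\quad\text{for some }x\in[N,N+1).
\]
\end{lem}

\begin{proof}
Let $P(z)=\sum_{i=0}^dp_iz^i\in\Z[z]$ be the minimal polynomial of $\be$, and put $p=\sum|p_i|$. Given $x$, let $a_j$ be an integer nearest to $x\be^j$, and set
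\[
q_j=\sum_ip_ia_{j+i}=\sum_ip_i(a_{j+i}-x\be^{j+i}).
\]
The $q_j$ are integers of modulus at most $p/2$. If $q_j\neq0$, then $\|x\be^{j+i}\|\ge1/p$ for some $0\le i\le d$. So at most $A'l$ of the $q_j$ with $j<Kl-d$ are non-zero, where $A'=1+(d+1)p^2A$.

Take $v$ from (\ref{e-place}), with absolute values normalized for the product formula. Choose an integer $\tau$ with $|\be|_v^{\tau-1}\ge\be^3$. We claim that for $t\ge l$ the string $(q_j)_{t\le j<\tau t}$ is compatible with at most three values of $N$.

Suppose that $x$ and $x'$ give the same string. Put $b_j=a_j-a_j'=(x-x')\be^j+O(1)$. Write $P(z)/(z-\be)=\sum_{i<d}c_iz^i$ and $u_j=\sum_ic_ib_{j+i}\in\mathbb Q(\be)$. Then
\[
u_{j+1}-\be u_j=\sum_ip_ib_{j+i}=0\qquad(t\le j<\tau t).
\]
At the given real place, $u_j=P'(\be)(x-x')\be^j+O(1)$. At any other archimedean place $u_j$ is bounded, because $P(z)/(z-\be')$ vanishes at $z=\be$ for each conjugate $\be'\ne\be$. At a finite place its absolute value is at most that of the largest $c_i$. In particular,
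\[
|u_t|_v=|\be|_v^{-(\tau-1)t}|u_{\tau t}|_v\le C\be^{-3t}.
\]
If $u_t\ne0$, the product formula gives $1\le C\be^{l+t}\be^{-3t}$, which is false for large $l$. Hence $u_t=0$ and $|x-x'|\le C\la^t<1$. The claim follows.

Let $R$ be large and $K>\tau^R$. Since $\sum_{i<R}1/(i+1)>\log R$, there is $0\le i<R$ such that the range $\tau^il\le j<\tau^{i+1}l$ contains at most
\[
k_i=\frac{A'l}{(i+1)\log R}
\]
non-zero $q_j$. The logarithm of the number of such strings is at most
\[
k_i\log\frac{ep\,\tau^{i+1}l}{k_i}\le\frac{A'l}{\log R}\bigl(2+\log p+\log\tau+\log\log R\bigr).
\]
For large $R$ this is less than $\e l\chi/2$. There are thus at most $3R\be^{\e l/2}$ values of $N$.
\end{proof}

\begin{pro}\label{p-pairs}
Fix $g$ and $\e>0$. If $K$ is a sufficiently large multiple of $g$, then for all large $l$, for $n=Kl$ and for all $D$ as in Lemma~\ref{l-four},
\[
\#\{(w,w')\in D^2:\ |S(w)-S(w')|\le\la^{n+l}\}\le\be^{\e l}\la^{n+l}(\#D)^2.
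\]
\end{pro}

\begin{proof}
Comparison with the Fej\'er kernel bounds the proportion of such pairs by $C\la^{n+l}\int_{|\xi|\le\be^{n+l}}|\widehat\nu|^2$. Cover the range of integration by the intervals $[N\be^n,(N+1)\be^n)$ with $|N|\le\be^l+1$. Put $A=\chi/c_0$, and note that $\Psi_n(\be^nx)=\sum_{j<n}\|x\be^j\|^2$.

By Lemma~\ref{l-tops}, at most $\be^{\e l/2}$ of these intervals contain a point with $\Psi_n\le Al$. By Lemma~\ref{l-four}, each of them contributes at most $e^{o(n)}$, and each of the others at most $\la^le^{o(n)}$. Since $K$ is fixed, $o(n)=o(l)$.
\end{proof}

\subsection{The upper bound}

\begin{pro}\label{p-up}
Let $\be<\varphi$ and $0<\sigma<1$. There is $K$ such that for all large $l$, for $n=Kl$, all $x\in\R$ and all $E$ as in Theorem~\ref{thm-1},
\[
\#\{w\in\{0,1\}^n:\ T_wx\in E\cap I\}\le\be^{-\sigma l/3}(2/\be)^n.
\]
\end{pro}

\begin{proof}
Put $\alpha=3/16$ and $\rho=0.305$. We have $\log_2\varphi<0.6943$, and
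\begin{gather}
-\alpha\log_2\alpha-(1-\alpha)\log_2(1-\alpha)>0.696,\label{e-num1}\\
2\alpha(1-\alpha)=\tfrac{39}{128}<\rho,\qquad 1-\rho=0.695.\label{e-num2}
\end{gather}
By (\ref{e-num1}), we can fix a multiple $g$ of $16$ such that the Hamming ball of radius $\alpha g$ in $\{0,1\}^g$ has more than $\be^g$ elements. Take $K$ from Proposition~\ref{p-pairs} with $\e=\sigma/6$. Next we shall choose a large integer $M$, then a large multiple $G$ of $g$, and finally let $l\to\infty$. The complete consecutive blocks of length $G$ will be called \emph{long}.

Let $\mathcal B\subset\{0,1\}^n$ consist of the words with at most $\alpha g$ ones in each block of length $g$. Let $W$ be the set to be estimated; we may assume that it is non-empty. Choose $w\in W$ and $\eta\in\mathcal B$ uniformly and independently, and put $y=w\oplus\eta$ (addition modulo $2$). Let $z$ be the index of the first interval of $E$ containing $T_wx$.

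\medskip\noindent\textbf{Step 1: removing correlations.}
We use the pinning argument of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. Start by revealing $(y,z)$. In each of $M$ rounds, reveal one independent uniformly chosen position in every long block, together with the digit of $w$ there.

Let $\phi_t$ be the entropy of the digit of $w$ at a fresh uniform position of a long block, given that position and everything revealed in the first $t$ rounds, averaged over the long blocks. Then $\phi_t\in[0,\log2]$. The difference $\phi_t-\phi_{t+1}$ is at least the average conditional mutual information between two digits at independent uniform positions of the same long block. For some $t<M$ this difference is at most $1/M$.

Fix a favourable choice of the positions in the first $t$ rounds. We obtain a variable $V$, consisting of $y$, $z$ and at most $Mn/G$ digits of $w$, such that
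\begin{equation}\label{e-pin}
\text{the average of }\ \mathrm I(w_a;w_{a'}\mid V)\ \text{ is at most }1/M.
\end{equation}
The average is over long blocks $B$ and positions $a,a'\in B$.

Let $w'$ be a copy of $w$ which is conditionally independent of $w$ given $V$. Since $V$ is a function of $(w,y)$ and contains $y$,
\[
H(w,w',y)=H(V)+2H(w\mid V)=2H(w,y)-H(V).
\]
Therefore
\begin{equation}\label{e-low}
H(w,w',y)\ge2\log\#W+2\log\#\mathcal B-n\log2-(1-\sigma)l\chi-Mn/G.
\end{equation}

\medskip\noindent\textbf{Step 2: $w$ and $w'$ are close on most long blocks.}
Let $d_B$ be the Hamming distance between $w$ and $w'$ on a long block $B$, and put $m_a=\mathbb P(w_a\neq y_a\mid V)$. The average of $m_a$ over $B$ is at most $\alpha$. By concavity,
\[
\mathbb E(d_B\mid V)=\sum_{a\in B}2m_a(1-m_a)\le2\alpha(1-\alpha)G.
\]
Given a value of $V$, the mutual information between $(w_a,w'_a)$ and $(w_{a'},w'_{a'})$ is twice that between $w_a$ and $w_{a'}$. By Pinsker's inequality, the conditional covariance of the events $\{w_a\ne w_a'\}$ and $\{w_{a'}\ne w_{a'}'\}$ is at most the square root of the latter quantity. So (\ref{e-pin}) shows that the average of $\mathbb E\operatorname{Var}(d_B\mid V)$ over $B$ is at most $G^2M^{-1/2}$.

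Call a pair $(w,w')$ \emph{regular} if $d_B>\rho G$ for at most a proportion $M^{-1/4}$ of the long blocks. By (\ref{e-num2}) and the inequalities of Chebyshev and Markov, our random pair is regular with probability at least $1-C_1M^{-1/4}$, where $C_1$ is an absolute constant.

\medskip\noindent\textbf{Step 3: counting triples.}
Let $\mathcal T$ be the set of all $(w,w',y)\in(\{0,1\}^n)^3$ such that
\[
w\oplus y\in\mathcal B,\qquad w'\oplus y\in\mathcal B,\qquad|S(w)-S(w')|\le\la^{n+l}.
\]
This set does not depend on $x$. Applying Proposition~\ref{p-pairs} to $D=y\oplus\mathcal B$ for each $y$, we get
\begin{equation}\label{e-T}
\#\mathcal T\le2^n(\#\mathcal B)^2\la^{n+l}\be^{\sigma l/6}.
\end{equation}
Let $\mathcal T_x$ consist of the triples in $\mathcal T$ for which $(w,w')$ is regular and $T_wx\in I$.

Fix the difference $w-w'\in\{0,\pm1\}^n$ of a regular pair. The possible words $w$ form a subcube: the digits are prescribed on the support of the difference and are free elsewhere. Each such $w$ occurs in $\mathcal T$ with the same number of words $y$, since this number depends only on the difference. On every long block with $d_B\le\rho G$, the subcube has at least $2^{(1-\rho)G}\ge\be^G$ elements. The condition $T_wx\in I$ confines $S(w)$ to an interval of length $\om\la^n$. Proposition~\ref{p-flat}, with block length $G$, therefore gives
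\begin{equation}\label{e-Tx}
\#\mathcal T_x\le2^{M^{-1/4}n}e^{o(n)}\la^n\,\#\mathcal T.
\end{equation}

In our random triple, $w$ and $w'$ have the same index $z$. Hence the triple belongs to $\mathcal T_x$ whenever $(w,w')$ is regular, and
\[
H(w,w',y)\le\log2+\log\#\mathcal T_x+3C_1M^{-1/4}n.
\]
Combining this with (\ref{e-low}), (\ref{e-T}) and (\ref{e-Tx}) yields
\[
2\log\#W\le2n\log(2/\be)-\tfrac56\sigma l\chi+\bigl((3C_1+1)M^{-1/4}+M/G+o(1)\bigr)Kl.
\]
Choose $M$ and then $G$ so that the last term is at most $\sigma l\chi/6$ for all large $l$.
\end{proof}

\subsection{The lower bound}
Put $I_a=[a,\om-a]$ and
\[
\N_n^a(x)=\#\{w\in\{0,1\}^n:\ T_wx\in I_a\}.
\]
Since $\be<\varphi$, we have $\be<\om$. Fix $a_0>0$ so small that $\be(1+3a_0)<\om-3a_0$ and $a_0<\min\{\om/6,\la\}$, and let $0<a\le3a_0$.

On the interval $\Sigma_a=[(1+a)\la,(\om-a)\la]$, both $T_0$ and $T_1$ take values in $I_a$. The iterates under $T_0$ of a positive number to the left of $\Sigma_a$ cannot jump over $\Sigma_a$. The symmetric statement holds for $T_1$. Consequently:
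\begin{itemize}
\item[(i)] each $x\in I_a$ has $T_0x\in I_a$ or $T_1x\in I_a$;
\item[(ii)] for every compact subset of $(0,\om)$ there is $j$ such that $\N_n^a\ge2$ on it for all $n\ge j$.
\end{itemize}

\begin{pro}\label{p-lower}
Let $\be<\varphi$. Uniformly for $x$ in a compact subset of $(0,\om)$,
\[
\#\{w\in\{0,1\}^n:\ T_wx\in[0,1)\}\ge(2/\be)^ne^{-o(n)}.
\]
\end{pro}

\begin{proof}
The greedy algorithm takes $I_{a_0}$ into $[0,1)$ in a bounded number of steps. In view of (i) and (ii), it is enough to prove the same bound for $\N_n^{a_0}(x)$ with $x\in I_{a_0}$.

\medskip\noindent\textbf{Step 1: most points.}
Put $\theta_L=(2/\be)^L/L$. We first show that
\begin{equation}\label{e-most}
\L\{x\in I:\ \N_L^{3a_0}(x)<\theta_L\}\to0\qquad(L\to\infty).
\end{equation}
By \cite[Theorem A]{CFMZ2}, the Bernoulli convolution of an algebraic non-Salem $\be$ is absolutely continuous if its Garsia entropy exceeds $\log\be$. This applies by (H) and (\ref{e-place}). The density $f$ of $\mu$ is positive a.e.\ on $I$ \cite{MS}, and $f(x)=(\be/2)^k\sum_{|w|=k}f(T_wx)$ for every $k$.

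Given $\kappa>0$, choose $a$ and $A$ so that $\mu(\{f>A\}\cup(I\setminus I_a))<\kappa^2$. Then $f\le A(\be/2)^k\N_k^a+R_k$, where $R_k\ge0$ and $\int R_k<\kappa^2$. Thus $\N_k^a\ge(\kappa/A)(2/\be)^k$ outside a subset of $I$ of measure at most $\L\{x\in I:f(x)<2\kappa\}+\kappa$. By (ii), $\N_{k+j}^{3a_0}\ge\N_k^a$ for some $j=j(a)$. Letting $\kappa\to0$ proves (\ref{e-most}).

\medskip\noindent\textbf{Step 2: a Markov chain.}
For large $L$, for $x\in I_{a_0}$ and $w\in\{0,1\}^L$, put
\[
\pi(w|x)=\frac1{a_0}\int_{a_0}^{2a_0}\frac{\mathbf 1_{I_a}(T_wx)}{\N_L^a(x)}\,da .
\]
This probability vector is continuous in $x$, by dominated convergence. Its entropy satisfies $h(x)\ge\log\N_L^{2a_0}(x)\ge\log2$. Consider the Markov chain on $I_{a_0}$ which moves from $x$ to $T_wx$ with probability $\pi(w|x)$. Call $x$ \emph{bad} if $\N_L^{2a_0}(x)<\theta_L$.

For $y\in I_{a_0}$ write $x_w=S(w)+\la^Ly$, so that $T_wx_w=y$. Given $t>0$, set
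\[
Z(y)=\sum_{w:\ x_w\in I_{a_0}}\pi(w|x_w)\exp\bigl(t\,\mathbf 1_{\rm bad}(x_w)\bigr).
\]
We claim that $Z(y)\le C_2\be^L$ for all $L\ge L_0(t)$, where $C_2$ does not depend on $t$.

By symmetry, assume $y\le\om/2$. Group the words according to the interval $[ia_0,(i+1)a_0)$ containing $u_w=\be^LS(w)$. There are $O(\be^L)$ groups. For a fixed group, let $F(s)$ be the number of its words with $u_w\le s$. If $a\le y$, then $\N_L^a(x_w)\ge F(u_w+y-a)$, because $T_{w'}x_w=y+u_w-u_{w'}$. Substitute $s=u_w+y-a$ in the definition of $\pi(w|x_w)$. For all words of the group, $s$ stays in one interval of length $2a_0$, and each value of $s$ arises from at most $F(s)$ words. So the sum of $\pi(w|x_w)$ over the group is at most $2$.

If $x_w$ is bad, then the interval of radius $a_0\la^L$ about $x_w$ lies in the set in (\ref{e-most}). Hence only $o(\be^L)$ groups contain such a word. This proves the claim.

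\medskip\noindent\textbf{Step 3: stationary measures.}
Let $m$ be an ergodic stationary measure of the chain. Denote the successive states by $X_0,X_1,\dots$ and the chosen words by $W_1,W_2,\dots$. Then $X_0$ is the value of the infinite word $W_1W_2\cdots$. By the Markov property, the entropy of the process $(W_i)$ is
\[
h_*=H(W_1\mid W_2,W_3,\dots)=H(W_1\mid X_1).
\]
We apply two dimension formulas to the maps $x\mapsto S(w)+\la^Lx$, $|w|=L$. The formula of Feng and Hu \cite[Theorem 2.8]{FH} reads
\[
L\chi\dim m=H(W_1\mid X_1)-H(W_1\mid X_0)=h_*-\int h\,dm .
\]
The theorem of Jordan and Rapaport \cite[Theorem 1.1]{JR} for ergodic measures on exponentially separated systems gives $\dim m=\min\{1,h_*/(L\chi)\}$. As $\int h\,dm>0$, we must have $\dim m=1$ and $h_*=L\chi+\int h\,dm$.

On the other hand, compare the conditional law of $W_1$ given $X_1=y$ with the normalized summands of $Z(y)$. Gibbs' inequality gives
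\[
h_*\le\int h\,dm-t\,m({\rm bad})+L\chi+\log C_2.
\]
Hence $m({\rm bad})\le(\log C_2)/t$, and
\begin{equation}\label{e-stat}
\int h\,dm\ge\Bigl(1-\frac{\log C_2}t\Bigr)\log\theta_L.
\end{equation}
By ergodic decomposition, (\ref{e-stat}) holds for all stationary $m$.

Now start the chain at an arbitrary $x\in I_{a_0}$. Then
\[
\log\N_{kL}^{a_0}(x)\ge H(W_1,\dots,W_k)=\sum_{i<k}\mathbb E\,h(X_i).
\]
The kernel is continuous and the state space is compact. So any limit of the averaged laws of $X_0,\dots,X_{k-1}$ is stationary, even if $x$ varies with $k$. It follows from (\ref{e-stat}) and (i) that
\[
\liminf_{n\to\infty}\ \min_{x\in I_{a_0}}\frac{\log\N_n^{a_0}(x)}n\ge\Bigl(1-\frac{\log C_2}t\Bigr)\frac{\log\theta_L}L .
\]
Let $L\to\infty$ and then $t\to\infty$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
From a point of $I\setminus I_{a_0}$ only one digit leads to a point of $I$. Sorting the prefixes by their last visit to $I_{a_0}$, we get $\N_n(x)\le1+2\sum_{i\le n}\N_i^{a_0}(x)$. By (i) and (ii), $\N_i^{a_0}(x)$ is non-decreasing in $i$, at least doubles in a bounded number of steps, and is positive for $i\ge n_0(x)$. Hence
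\[
\N_n(x)\le C\N_n^{a_0}(x)\qquad(n\ge n_0(x)).
\]
Put $k=Kl$ and let $n\ge k+n_0(x)$. By Proposition~\ref{p-up}, at most $\be^{-\sigma l/3}(2/\be)^k\N_{n-k}(x)$ words of length $n$ end in $E\cap I$. By Proposition~\ref{p-lower}, $\N_n(x)\ge(2/\be)^ke^{-o(l)}\N^{a_0}_{n-k}(x)$. The theorem follows.
\end{proof}

The remaining applications use the two propositions in the following form.

\begin{lem}\label{l-escape}
Let $\be<\varphi$ and $0<\sigma<1$. For all large $l$ there is $n_1$ with the following property. If $E$ is as in Theorem~\ref{thm-1}, $x\in[\la^2,\la]$ and $n\ge n_1$, then $T_wx\in[0,1)\setminus E$ for some $w\in\{0,1\}^n$.
\end{lem}

\begin{proof}
By (ii), some word of length $n-Kl$ takes $x$ to a point $x'\in I_{a_0}$. By Proposition~\ref{p-lower}, at least $(2/\be)^{Kl}e^{-o(l)}$ words of length $Kl$ take $x'$ into $[0,1)$. By Proposition~\ref{p-up}, not all of them end in $E$.
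\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1}]
Write a large $y$ as $\be^nx$ with $x\in[\la^2,\la]$. Every $T_wx$ with $|w|=n$ belongs to $y-X$. By Lemma~\ref{l-escape}, the set $X\cap[y-1,y]$ cannot be covered by $\be^{(1-\sigma)l}$ intervals of length $\la^l$. Thus $\Lambda(\delta)\ge\frac12\be^{(1-\sigma)l}$ for $\la^{l+1}<\delta\le\la^l$ and all large $l$. Since $\sigma$ is arbitrary and $\Lambda(\delta)\le1+1/\delta$, the corollary follows.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}

Put
\begin{equation}\label{e-B}
B_l=\{x\in[0,1):\ X\cap(\be^lx-\e,\be^lx)=\emptyset\}.
\end{equation}
If $0\ne x\in B_l$, then $\be^lx\in(y_k,y_{k+1}]$ for a gap of length at least $\e$ with $y_k\le\be^l$. Since all gaps are at most $1$, the set $B_l$ can be covered by $G_\e(\be^l)+1$ intervals of length $\la^l$.

Clearly $G_\e(Y)\le Y/\e+1$. Suppose that $G_\e(Y)$ is not $Y^{1-o(1)}$. Then for some $\sigma>0$ there are arbitrarily large $l$ with $G_\e(\be^l)+1\le\be^{(1-\sigma)l}$. Fix one such $l$ to which Lemma~\ref{l-escape} applies.

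Let $y$ be large, and write $y=\be^{n+l}x$ with $x\in[\la^2,\la]$. By Lemma~\ref{l-escape}, there is $w\in\{0,1\}^n$ such that $x'=T_wx\in[0,1)\setminus B_l$. Choose $s\in X\cap(\be^lx'-\e,\be^lx')$. As $s<\be^l$, it involves only powers $\be^i$ with $i<l$. The number $y-\be^lx'=\be^{n+l}S(w)$ involves only powers with $i\ge l$. Their sum therefore belongs to $X$, and it lies in $(y-\e,y)$.

Thus $X$ meets $(y-\e,y)$ for every large $y$, and $G_\e$ is bounded.\qed

\section{Proof of Theorem \ref{thm-3}}

Suppose that (\ref{e-pisot}) fails. Then there are $\delta\in(0,1)$ and infinitely many $n$ such that
\begin{equation}\label{e-cost}
\sum_{j=0}^{n-1}\|\xi\be^j\|^2\ge\delta n\qquad\text{for all }\xi\in[1,\be].
\end{equation}
For such an $n$, put $l=4n$. Fix $\e\in(0,1)$ and define $B_l$ by (\ref{e-B}). Each gap of length at least $2\e$ inside $[0,\be^l)$ contributes measure at least $\e\la^l$ to $B_l$. By Theorem~\ref{thm-2}, it suffices to show that $\L(B_l)$ is exponentially small in $l$.

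Let $\psi$ and $\theta$ be smooth compactly supported probability densities, with $\psi$ supported in $(0,\e)$ and $\theta$ positive on $[-\om,\om]$. Write $\psi_k(x)=\be^k\psi(\be^kx)$, and similarly $\theta_k$. Let $\mu_l$ be the law of $S(w)$ for $w$ uniform in $\{0,1\}^l$, and put
\[
u=\mu_l*\psi_l,\qquad \bar u=u*\theta_{2n}.
\]
Since $u(x)=(\be/2)^l\sum_{|w|=l}\psi(T_wx)$, the function $u$ vanishes on $B_l$.

We first bound $\bar u$ from below. Each prefix of $x$ of length $2n$ accounts for mass $2^{-2n}$ of $u$ within distance $\om\la^{2n}$ of $x$. Hence $\bar u(x)\ge c(\be/2)^{2n}\N_{2n}(x)$. Let $0<\gamma<1/4$ and $x\in[\la^{\gamma l},1)$. At most $\gamma l$ initial zeros take $x$ into $[\la,1)$, so Proposition~\ref{p-lower} gives
\begin{equation}\label{e-main}
\bar u(x)\ge2^{-\gamma l}e^{-o(l)}.
\end{equation}

Next,
\[
\|u-\bar u\|_2^2=\int|\widehat\mu_l(\xi)|^2\,|\widehat\psi(\la^l\xi)|^2\,|1-\widehat\theta(\la^{2n}\xi)|^2\,d\xi .
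\]
We apply Lemma~\ref{l-four}, with $g=1$, to the intervals $[N\be^l,(N+1)\be^l)$. There are three ranges.
\begin{itemize}
\item[(1)] If $|\xi|\le\be^n$, then $|1-\widehat\theta(\la^{2n}\xi)|\le C\la^n$. This range contributes at most $\la^{2n}e^{o(n)}$.
\item[(2)] If $\be^n<|\xi|\le\be^{l+\delta n}$, write $|\xi|=\xi_0\be^k$ with $\xi_0\in[1,\be)$. The sum $\Psi_l(\xi)$ contains all but at most $\delta n+1$ of the terms of (\ref{e-cost}) for $\xi_0$. Each term is at most $1/4$, so $\Psi_l(\xi)\ge\delta n/2$ for large $n$. By the rapid decay of $\widehat\psi$, this range contributes at most $e^{-c_0\delta n/2+o(n)}$.
\item[(3)] If $|\xi|>\be^{l+\delta n}$, the rapid decay of $\widehat\psi$ alone gives a contribution of at most $\la^{\delta n}e^{o(n)}$.
\end{itemize}
Thus $\|u-\bar u\|_2^2\le e^{-c_1l}$ for large $n$, where $c_1>0$ does not depend on $\gamma$. By (\ref{e-main}) and Chebyshev's inequality,
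\[
\L(B_l)\le\la^{\gamma l}+4^{\gamma l}e^{-c_1l+o(l)}.
\]
This is exponentially small if $\gamma\log4<c_1$. Hence $G_{2\e}$ is bounded for every $\e>0$, that is, $L(\be)=0$.\qed

\section{Sharpness and open questions}\label{s-rem}

The golden ratio cannot be replaced with a larger constant in our results. Indeed, let $\varphi<\be<2$ and $x=1/(\be^2-1)$. Then $x<\la$ and $\be x>\la\om$, so $(01)^\infty$ is the only expansion of $x$, and $\N_n(x)=1$ for all $n$. This contradicts the conclusion of Theorem~\ref{thm-1}. As $x<1$, the interval $[\be^nx-\om,\be^nx]$ contains exactly one point of $X$. Since $\om>1$, it follows that $\Lambda(\delta)\le1$ for all $\delta$.

\begin{re}\rm
\begin{itemize}
\item[(1)] The condition $\be<\varphi$ enters twice, for unrelated reasons. In Proposition~\ref{p-lower} it forces every internal point to branch. In Proposition~\ref{p-up} it is used only through (\ref{e-num1}) and (\ref{e-num2}), which leave very little room. We do not know whether Proposition~\ref{p-up} holds for all $\be<2$ satisfying (H).
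\item[(2)] By Theorem~\ref{thm-3}, Komornik's conjecture for a rational base would follow from a linear lower bound in (\ref{e-cost}) for infinitely many $n$. The best published bound known to us is superlogarithmic \cite[Section 6]{CFMZ1}.
\item[(3)] The Pisot numbers below $\varphi$ show that some arithmetic assumption is necessary in Corollary~\ref{cor-1}. Our argument says nothing about transcendental bases, or about non-Pisot roots of polynomials with coefficients $0,\pm1$.
\end{itemize}
\end{re}

\end{document}
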